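\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\numberwithin{equation}{section}

\title{Global Convergence and Non-Convergence of Wasserstein\\ Gradient Flows of Kernel Mean Discrepancies}
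\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Wasserstein gradient flow of $\frac12\|\mu-\nu\|_{\dot H^{-s}}^2$ on the $d$-dimensional torus for large data. For $s>1$, Chizat, Colombo, Colombo, and Fern\'andez-Real proved convergence to a regular positive target $\nu$ from regular positive densities close to it, and left open whether closeness is needed. We show that the answer depends on $s$.
For $1<s\le 3/2$, in every dimension, every bounded initial density converges to every bounded target. For regular positive targets the rate is polynomial and depends on the initial datum only through its entropy. The same rate holds for all $s>1$ below an energy threshold determined by the target alone, and it is sharp for $s>d/2+1$. For $d=1$ and $s\in(1,3/2]\cup\{2\}$ we obtain the sharp Sobolev rates of the local theory with no smallness assumption. For $s\le2$ we also rule out spurious local minimizers in every dimension.
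On the other hand, global convergence is false in general: it fails for some smooth positive data when $d\ge2$ and $s$ is large, and whenever $d\ge5$ and $s\ge8$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\PP$ be the set of probability measures on $\T^d=\R^d/\Z^d$. Given $s\ge1$ and a target $\nu\in\PP$, we consider the Riesz \emph{Kernel Mean Discrepancy} (or Maximum Mean Discrepancy)
\[
\mathscr E^\nu_s(\mu):=\frac12\|\mu-\nu\|_{\dot H^{-s}}^2,\qquad\text{where}\quad \|f\|_{\dot H^{\gamma}}^2:=\sum_{k\in\Z^d\setminus\{0\}}(2\pi|k|)^{2\gamma}|\hat f_k|^2 .
\]
If $K_s$ denotes the zero-mean kernel of $(-\Delta)^{-s}$, its Wasserstein gradient flow is
\begin{equation}\label{eq:flow}
\partial_t\mu_t+\diver(\mu_tv_t)=0,\qquad v_t=-\nabla K_s*(\mu_t-\nu),\qquad \mu_0=\bar\mu .
\end{equation}

\paragraph{Motivations.} Equation \eqref{eq:flow} is a model for the training of wide shallow networks and for particle methods in generative modeling \cite{CB,AKSG,CCCF}. The ReLU activation corresponds to $s=\frac{d+3}2$, and the negative distance kernel to $s=\frac{d+1}2$. In both applications $\bar\mu$ is chosen without knowing $\nu$, so the two are usually far apart.

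\paragraph{Local convergence.} The Coulomb flow $s=1$ satisfies a maximum principle and converges globally \cite{BV,CCCF}. For $s>1$ the maximum principle is lost, and the main result of Chizat, Colombo, Colombo, and Fern\'andez-Real \cite[Theorem 1.4]{CCCF} is local. It gives, for $\gamma>d/2$, $\bar\mu\in H^\gamma$ and $\nu\in H^{\gamma+s}$ with $\bar\mu,\nu\ge\alpha>0$,
\begin{equation}\label{eq:local}
\|\mu_t-\nu\|_{\dot H^{-s}}\le C(1+t)^{-\frac{\gamma+s}{2(s-1)}}\qquad\text{and}\qquad\|\mu_t\|_{H^\gamma}\le C\qquad\forall t\ge0,
\end{equation}
provided that $\|\bar\mu-\nu\|_{\dot H^{-s}}\le\delta$. The threshold $\delta$ depends on $\alpha$ and on the Sobolev norms of both $\bar\mu$ and $\nu$.

\paragraph{Global convergence.} Whether the last assumption is necessary is left open in \cite[Remark 1.5]{CCCF}. The simulations there, with $d=1$ and $s=2$, always converge, whereas finite networks can have spurious local minimizers \cite{SS}. The statement at stake is
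\begin{equation}\label{GC}\tag{GC}
\|\mu_t-\nu\|_{\dot H^{-s}}\to0\quad\text{as $t\to\infty$, for all smooth positive $\bar\mu,\nu\in\PP$.}
\end{equation}
Lin and Rigollet \cite{LR} treated the uniform target. For a class of $C^2$ kernels diagonalized by the Laplacian, they showed that the entropy decreases and that the energy is $o(1/t)$. For the kernels $-|x|^q$ on $\R^d$, Rosenzweig, Slep\v cev, and Wang \cite{RSW} proved that, apart from some exceptional cases, an absolutely continuous critical point equals the target. They deduced convergence under uniform-in-time $L^p$ and moment bounds, and asked whether these hold. Convergence without such bounds is obtained in \cite{DLRR} after adding jumps to the dynamics. To our knowledge, \eqref{GC} had been neither proved nor disproved for any $s>1$.

\subsection{Convergence results}

Solutions with bounded data are global in time (Lemma \ref{lem:global}). We write $H(\mu):=\int\mu\log\mu\ge0$ for the entropy. Our first result proves \eqref{GC} for $s\le3/2$, and it needs neither smoothness nor positivity. It covers the negative distance exponent in dimension two.

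\begin{thm}[Global convergence to the target: $1<s\le3/2$]\label{thm:global}
Let $d\ge1$, $1<s\le3/2$, and $\bar\mu,\nu\in\PP\cap L^\infty$. Then $\mu_t\to\nu$ in $\dot H^{-s}$. More precisely, for all $\eps,m>0$ there is $T=T(d,s,\eps,m)$ such that, if $\|\nu\|^2_{\dot H^{1-s}}\le m$, then
\[
\|\mu_t-\nu\|^2_{\dot H^{-s}}\le\eps\qquad\forall t\ge 2H(\bar\mu)+T .
\]
\end{thm}

To state a rate, we set, for a positive continuous target,
\[
[\nu]_s:=\sum_{k\in\Z^d}|k|(1+|k|)^{s-1}\big|(\widehat{\log\nu})_k\big| .
\]
If $\nu\ge\alpha>0$ and $\nu\in H^{\gamma+s}$ with $\gamma>d/2$, as in \eqref{eq:local}, then $\log\nu\in H^{\gamma+s}$, and $[\nu]_s$ is bounded in terms of $\alpha$ and $\|\nu\|_{H^{\gamma+s}}$.

\begin{thm}[Polynomial rate for large data]\label{thm:rate}
Let $s>1$ and $B>0$. There are $C,\delta>0$, depending only on $d,s,B$, with the following property. Let $\bar\mu,\nu\in\PP\cap L^\infty$ with $[\nu]_s\le B$, and assume one of the conditions
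\[
\text{\rm a) } s\le 3/2;\qquad\qquad\text{\rm b) } B<1;\qquad\qquad\text{\rm c) } \|\bar\mu-\nu\|_{\dot H^{-s}}\le\delta .
\]
Then
\begin{gather}
\sup_{t\ge0}H(\mu_t)+\int_0^\infty\|\mu_t-\nu\|^2_{\dot H^{1-s}}\,dt\le C\big(1+H(\bar\mu)\big),\label{eq:entropy-bound}\\
\|\mu_t-\nu\|_{\dot H^{-s}}^2\le C\Big(\frac{1+H(\bar\mu)}t\Big)^{\beta}\qquad\forall t>0,\qquad\beta:=\frac{d+2s}{d+2s-2}.\label{eq:rate}
\end{gather}
\end{thm}

\begin{rmk}[Comparison and sharpness]
In case c) the threshold does not depend on $\bar\mu$, which may be rough and may vanish on open sets. Case b) includes $\nu=1$, where \eqref{eq:rate} improves the rate $o(1/t)$ of \cite{LR} for Riesz kernels. The decay is slower than in \eqref{eq:local}, but only the entropy of $\bar\mu$ is controlled. Under this control the exponent $\beta$ is optimal for $s>d/2+1$ (Proposition \ref{prop:sharp}). \fr
\end{rmk}

In dimension one we remove the smallness assumption from \eqref{eq:local} with no loss in the rate. This includes the case $s=2$ simulated in \cite{CCCF}.

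\begin{thm}[Sharp global rates: $d=1$]\label{thm:1d}
Let $d=1$, $s\in(1,3/2]\cup\{2\}$, and $\gamma\ge1$. Let $\bar\mu\in\PP\cap H^\gamma$ and $\nu\in\PP\cap H^{\max\{\gamma+s,3\}}$ satisfy $\bar\mu,\nu\ge\alpha>0$. Then \eqref{eq:local} holds, with $C$ depending only on $s,\gamma,\alpha$ and the norms of $\bar\mu$ and $\nu$ in these spaces.
\end{thm}

For $s\le2$ we have the following result in every dimension. We call $\mu\in\PP$ a \emph{local minimizer} if it has finite energy and minimizes $\mathscr E_s^\nu$ in some ball around $\mu$ for the $\infty$-Wasserstein distance $W_\infty$.

\begin{thm}[No spurious limits: $1<s\le2$]\label{thm:two}
Let $1<s\le2$ and $\nu\in\PP\cap L^\infty$.
\begin{itemize}
\item[i)] The only local minimizer of $\mathscr E^\nu_s$ is $\nu$.
\item[ii)] Let $\bar\mu\in\PP\cap L^\infty$ and let $X_t$ be the flow map of $v_t$. Then $\mu_t\to\nu$ in $\dot H^{-s}$, provided that
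\begin{equation}\label{eq:settle}
\liminf_{t\to\infty}\ \sup_{r\in[t,Rt]}\int\dist(X_r,X_t)\,d\bar\mu=0\qquad\forall R>1 .
\end{equation}
\end{itemize}
\end{thm}

Condition \eqref{eq:settle} holds if $\bar\mu$-almost every trajectory has a limit. By the dissipation identity and the Cauchy--Schwarz inequality, it also holds if the energy approaches its limit, whatever that is, at rate $o(1/t)$.

\subsection{Non-convergence results}

For larger $s$, the locality assumption in \cite[Theorem 1.4]{CCCF} cannot be dropped.

\begin{thm}[Failure of global convergence]\label{thm:counter}
There is an absolute constant $s_0$ such that the following holds. Suppose that $d\ge2$ and $s\ge s_0$, or that $d\ge5$ and $s\ge8$. Then there are smooth positive $\bar\mu,\nu\in\PP$ for which
\begin{equation}\label{eq:nonconv}
\inf_{t\ge0}\|\mu_t-\nu\|_{\dot H^{-s}}>0 .
\end{equation}
Moreover, $\mathscr E_s^\nu$ has a local minimizer $\mu_*\ne\nu$. If $s>\frac{d+1}2$, then \eqref{eq:nonconv} holds for every $\bar\mu\in\PP\cap L^\infty$ in a weak-$*$ neighborhood of $\mu_*$.
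\end{thm}

Thus, for the Riesz model on the torus, \eqref{GC} holds at the negative distance exponent when $d=2$ and fails when $d\ge15$. At the ReLU exponent it holds when $d=1$ and fails when $d\ge13$.

\begin{rmk}[What remains open]
We do not determine the exact range of validity of \eqref{GC}. In particular, for $3/2<s\le2$ we can remove \eqref{eq:settle} for all smooth positive data only when $(d,s)=(1,2)$. For $d\ge2$ and $s\le3/2$, we do not know whether large smooth data also enjoy the faster rate \eqref{eq:local}. \fr
\end{rmk}

\subsection{Ideas of the proof}

Throughout the paper we write $\sigma:=\mu-\nu$, $v:=-\nabla K_s*\sigma$, $u:=\diver v=K_{s-1}*\sigma$, and
\[
E:=\|\sigma\|_{\dot H^{-s}}^2=\|v\|^2_{\dot H^{s-1}},\qquad I:=\|\sigma\|_{\dot H^{1-s}}^2=\|v\|_{\dot H^s}^2,\qquad D:=\int|v|^2\,d\mu .
\]
We have $4\pi^2E\le I$, and $E'=-2D$ along the flow. The difficulty is that $D$ does not see the regions where $\mu$ is small.

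When $\nu=1$ the entropy satisfies $H'=-I$. This is the identity used in \cite{LR}, and earlier for nonlocal porous medium equations in \cite{CV}. For a general target the entropy is not monotone, but it still bounds the time averages of $I$. The flow therefore accumulates at a possibly singular measure $\mu\in H^{1-s}$ with $v=0$ $\mu$-almost everywhere. The set $\{v=0,\nabla v\ne0\}$ lies in countably many hypersurfaces, and for $s\le3/2$ measures in $H^{1-s}$ do not charge these. Hence $u=0$ $\mu$-almost everywhere, and the maximum principle for $(-\Delta)^{s-1}$ gives $\mu=\nu$.

The rate comes from the inequality $E\lesssim N^{2s-2}D+N^{-2}I$, valid when $N^{d+2s}E$ is small. It replaces the pointwise lower bound on $\mu_t$ used in \cite{CCCF}. In dimension one we recover that lower bound from the functional $\int(\mu')^2/\mu^3$, in whose time derivative the stretching terms cancel.

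For $s>2$ the operator $(-\Delta)^{s-1}$ has no maximum principle. For large $s$ we construct measures $\mu_*$ that sit in wells of their own potential $K_s*(\mu_*-\nu)$, and we show that they trap nearby solutions.

\section{Global solutions and the entropy}

\subsection{Preliminaries}

The letters $c,C$ denote positive constants that depend only on the parameters of the statement being proved. Let $p_\tau$ be the heat kernel of $\T^d$. For $a>0$ we use the pointwise representative
\begin{equation}\label{eq:heat}
K_a(x)=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}\big(p_\tau(x)-1\big)\,d\tau\in(-\infty,+\infty].
\end{equation}
It is integrable, lower semicontinuous, and bounded from below. Moreover $K_s\in W^{2,1}$ for $s>1$, because $\|\nabla^2p_\tau\|_{L^1}\le C\tau^{-1}e^{-\tau}$. For a finite nonnegative measure $\eta$ we have $\|\eta\|_{\dot H^{-a}}^2=\iint K_a(x-y)\,d\eta\,d\eta$, and
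\begin{equation}\label{eq:finite-energy}
\eta\in H^{-a}\iff\int_0^1\tau^{a-1}\iint p_\tau(x-y)\,d\eta(x)\,d\eta(y)\,d\tau<\infty .
\end{equation}
For $0<b<1$ and smooth $f$ we have, uniformly in $x$,
\begin{equation}\label{eq:frac}
(-\Delta)^bf(x)=\lim_{r\to0}\int\big(f(x)-f(y)\big)j_r(x-y)\,dy,\qquad j_r:=\frac b{\Gamma(1-b)}\int_r^\infty p_\tau\,\frac{d\tau}{\tau^{1+b}} .
\end{equation}
The kernels $j_r$ are smooth, even and positive. They increase as $r\downarrow0$, and $\int j_r\to\infty$.

We use the following results of \cite[Propositions 1.1, 2.5, 2.6, Remark 2.12, Lemma 2.13, Section 3.2]{CCCF}. Here $\mathscr X_s\supset L^\infty$ is the Lorentz space $L^{d/(2s-2),1}$ if $1<s<d/2+1$, and the space of finite measures otherwise.

\begin{prop}[\cite{CCCF}]\label{prop:known}
Let $s>1$ and $\bar\mu,\nu\in\PP\cap\mathscr X_s$. Then \eqref{eq:flow} has a unique maximal solution that is weakly-$*$ continuous and locally bounded in $\mathscr X_s$. It can be continued as long as it stays bounded in $\mathscr X_s$, and it satisfies $E'=-2D$. Moreover:
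\begin{itemize}
\item[i)] If the data converge weakly-$*$, and the targets and the solutions are uniformly bounded in $\mathscr X_s$ on $[0,T]$, then the solutions converge weakly-$*$ at each time in $[0,T]$.
\item[ii)] Smooth data give smooth solutions. If in addition $\nu\ge\alpha>0$ and $\gamma>d/2$, then
\begin{equation}\label{eq:high}
\frac d{dt}\|\sigma_t\|^2_{\dot H^\gamma}\le C\|\nabla v_t\|_{L^\infty}\|\sigma_t\|^2_{\dot H^\gamma}+CE(t),\qquad C=C(d,s,\gamma,\alpha,\|\nu\|_{H^{\gamma+s}}).
\end{equation}
\end{itemize}
\end{prop}

\subsection{The entropy identity}

The exponential bound below is the periodic analogue of the one in \cite{RSW}.

\begin{lem}\label{lem:global}
Let $s>1$ and $\bar\mu,\nu\in\PP\cap L^\infty$. The solution is global, and there is $L=C(d,s)\|\nu\|_{L^\infty}$ such that $u_t\ge-L$ and $\|\mu_t\|_{L^\infty}\le e^{Lt}\|\bar\mu\|_{L^\infty}$. The flow maps $X_t$ are $C^1$ diffeomorphisms, and $J_t:=\det\nabla X_t$ satisfies
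\begin{equation}\label{eq:lagr}
\log J_t=\int_0^tu_r\circ X_r\,dr,\qquad(\mu_t\circ X_t)\,J_t=\bar\mu .
\end{equation}
Finally,
\begin{equation}\label{eq:entropy}
\frac d{dt}H(\mu_t)=-\int u_t\,d\mu_t\le-\frac12I(t)+\frac12\|\nu\|^2_{\dot H^{1-s}} .
\end{equation}
\end{lem}

\begin{proof}
For any $\mu\in\PP$ we have $u\ge\inf K_{s-1}-\|K_{s-1}\|_{L^1}\|\nu\|_{L^\infty}\ge-L$. For smooth data, \eqref{eq:lagr} then gives the $L^\infty$ bound, and hence global existence. Both extend to bounded data by mollification and Proposition \ref{prop:known}~i).

Since $K_s\in W^{2,1}$ and $\mu_t$ is locally bounded and weakly-$*$ continuous, $v$ and $\nabla v$ are continuous in $(t,x)$. The method of characteristics therefore gives \eqref{eq:lagr} for bounded data as well. It follows that $H(\mu_t)=H(\bar\mu)-\int\log J_t\,d\bar\mu$, which is the identity in \eqref{eq:entropy}. The inequality follows from $\int u\,d\mu=I+\langle\sigma,\nu\rangle_{\dot H^{1-s}}$.
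\end{proof}

\section{Qualitative convergence results}

We prove Theorem \ref{thm:global} in Section \ref{sec:32} and Theorem \ref{thm:two} in Section \ref{sec:2}. We call $x$ a Lebesgue point of $g$, with value $g^*(x)$, if $\fint_{B_r(x)}|g-g^*(x)|\to0$ as $r\to0$. The facts we need from potential theory are collected in Lemma \ref{lem:pot}.

\subsection{The case $1<s\le3/2$}\label{sec:32}

The gradient of a Sobolev function vanishes Lebesgue-almost everywhere on its zero set. We need the same property for singular measures.

\begin{lem}\label{lem:locality}
Let $0<a\le1/2$, $\mu\in\PP\cap H^{-a}$, and $f\in H^{1+a}$. Then $(\nabla f)^*=0$ $\mu$-a.e.\ on $\{f^*=0\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:pot}~i), $\mu$-a.e.\ $x$ is a Lebesgue point of both $f$ and $\nabla f$. At such a point let $h(y):=f(y)-f^*(x)-(\nabla f)^*(x)\cdot(y-x)$, and let $h_r$ be its average on $B_r(x)$. The Poincar\'e inequality gives $\fint_{B_r(x)}|h-h_r|=o(r)$. Summing over dyadic radii and using $h_r\to0$, we get $\fint_{B_r(x)}|h|=o(r)$.

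Consequently, if $f^*(x)=0$ and $(\nabla f)^*(x)\ne0$, then $x$ belongs to one of the countably many closed sets
\[
Z_{\xi,n}:=\Big\{x:\ \fint_{B_r(x)}|f(y)-\xi\cdot(y-x)|\,dy\le2^{-d-3}|\xi|r\quad\forall r\le\tfrac1n\Big\},\qquad\xi\in\mathbb Q^d\setminus\{0\},\ n\ge3 .
\]
Take $x,x'\in Z_{\xi,n}$ with $r:=|x-x'|\le\frac1{2n}$. Averaging over $B_r(x)\subset B_{2r}(x')$, we find
\[
|\xi\cdot(x-x')|\le2^{-d-3}(1+2^{d+1})|\xi|r\le\tfrac12|\xi|\,|x-x'| .
\]
So $Z_{\xi,n}$ is a finite union of sets on which the projection onto $\xi^\perp$ is bi-Lipschitz. By Lemma \ref{lem:pot}~ii), $\mu(Z_{\xi,n})=0$.
\end{proof}

\begin{prop}[Coercivity of the dissipation]\label{prop:coercive}
Let $1<s\le3/2$ and $M,\eps>0$. There is $\kappa>0$ such that, for all $\mu,\nu\in\PP\cap L^\infty$,
\[
\|\nu\|_{\dot H^{1-s}}^2\le M,\quad I\le M,\quad E\ge\eps\qquad\implies\qquad D\ge\kappa .
\]
\end{prop}

\begin{proof}
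Let $a:=s-1$. Suppose that $(\mu_n,\nu_n)$ satisfy the three bounds and that $D_n\to0$. Along a subsequence, $\mu_n$ and $\nu_n$ converge weakly in $H^{-a}$ to some $\mu,\nu\in\PP$. The corresponding fields $v_n$ converge to $v$ weakly in $H^{1+a}$, hence strongly in $H^1$. In particular $\|v\|^2_{\dot H^a}\ge\eps$, so $\mu\ne\nu$.

The functions $|v_n|$ are bounded in $H^1$ and converge to $|v|$ in $L^2$, hence in $H^a$. By Lemma \ref{lem:pot}~i),
\[
\int|v^*|\,d\mu=\langle\mu,|v|\rangle=\lim_{n\to\infty}\int|v_n|\,d\mu_n\le\lim_{n\to\infty}D_n^{1/2}=0 .
\]
Lemma \ref{lem:locality}, applied to the components of $v$, gives $u^*=0$ $\mu$-a.e. Then $\mu=\nu$ by Lemma \ref{lem:pot}~iii), a contradiction.
\end{proof}

\begin{rmk}
The proposition is false for every $s>3/2$. Indeed, for $\nu=1$ the uniform measure on $\{x_1=0\}$ belongs to $H^{1-s}$, and its field is continuous and odd. Its mollifications satisfy the three bounds, while $D\to0$. \fr
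\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\kappa$ be given by Proposition \ref{prop:coercive} with $M:=3(1+m)$, and take $t>H(\bar\mu)+M/\kappa$. By \eqref{eq:entropy} and $H\ge0$,
\[
\int_0^{2t}I\le2H(\bar\mu)+2tm\le2t(1+m).
\]
Since $E\le I$ and $E$ is nonincreasing, this gives $E(t)\le2(1+m)$, and hence $\int_t^{2t}D\le1+m$. So there is $r\in(t,2t)$ with $I(r)+tD(r)\le M$. At this time $I(r)\le M$ and $D(r)<\kappa$, which forces $E(2t)\le E(r)<\eps$. We may take $T:=3M/\kappa$.
\end{proof}

\subsection{The case $1<s\le2$}\label{sec:2}

Both parts of Theorem \ref{thm:two} follow from the next lemma. It says that a measure in which no portion of mass is expanding must be the target.

\begin{lem}\label{lem:expand}
Let $0<a\le1$, $\mu\in\PP$, and $\nu\in\PP\cap L^\infty$. Suppose that for every $w\in C(\T^d;[0,1])$ there are $\mu_n\in\PP$ and nonnegative $\eta_n\in L^\infty$ such that
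\[
\mu_n\wto\mu,\qquad\eta_n\wto w\mu,\qquad\liminf_{n\to\infty}\int K_a*(\mu_n-\nu)\,d\eta_n\le0 .
\]
Then $\mu=\nu$.
\end{lem}

\begin{proof}
Let $U(x):=\int K_a(x-y)\,d\mu(y)-K_a*\nu(x)$, which is defined at every point. The kernel is lower semicontinuous and bounded from below, and $K_a*\nu$ is continuous. Hence $\int wU\,d\mu\le0$ for every $w$. The choice $w=1$ shows that $\mu\in H^{-a}$, and the arbitrariness of $w$ shows that $U\le0$ $\mu$-a.e.

Let $u:=K_a*(\mu-\nu)\in H^a$, and define $u_r$ in the same way with the integral in \eqref{eq:heat} restricted to $\tau>r$. As $r\to0$, the smooth functions $u_r$ converge to $u$ in $H^a$, hence to $u^*$ in $L^1(\mu)$ by Lemma \ref{lem:pot}~i). They also converge to $U$ everywhere, by monotone convergence. So $u^*=U\le0$ $\mu$-a.e., and Lemma \ref{lem:pot}~iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $a:=s-1$.

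\step1 We prove i) by spreading a portion of the mass, in the spirit of \cite{BCLR}. Let $\mu$ be a local minimizer, $w\in C(\T^d;[0,1])$, and $\eta:=w\mu$. By \eqref{eq:finite-energy}, $\eta\in H^{-s}$. Let $\rho_n$ be the uniform probability density on $B_{1/n}$. For $\theta\in[0,1]$, the measure $\mu+\theta(\rho_n*\eta-\eta)$ is at $W_\infty$-distance at most $1/n$ from $\mu$. Differentiating its energy at $\theta=0$, we get $\langle\sigma,\rho_n*\eta-\eta\rangle_{\dot H^{-s}}\ge0$ for large $n$.

By Newton's theorem, $\rho_n-\delta_0=c_n\Delta\zeta_n$ for some $c_n>0$ and some probability density $\zeta_n$ supported in $\overline B_{1/n}$. Therefore
\[
\sum_{k\ne0}(2\pi|k|)^{-2a}\,\hat\sigma_k\,\overline{(\widehat{\zeta_n*\eta})_k}\le0,
\]
and the series converges absolutely. If $\tau_n\to0$ fast enough, Lemma \ref{lem:expand} applies with $\mu_n:=\mu$ and $\eta_n:=p_{\tau_n}*\zeta_n*\eta$.

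\step2 We prove ii). By \eqref{eq:settle}, there are $t_n\ge n$ such that
\begin{equation}\label{eq:frozen}
\sup_{r\in[t_n,nt_n]}\int\dist(X_r,X_{t_n})\,d\bar\mu\to0 .
\end{equation}
Along a subsequence, $\mu_{t_n}\wto\mu_\infty$. Given $w\in C(\T^d;[0,1])$, set $\eta^n_r:=(X_r)_\#\big((w\circ X_{t_n})\bar\mu\big)$. We use \eqref{eq:lagr}, together with $-Lt\le\log J_t\le J_t$ and $\int J_t=1$, to get
\[
\int_{t_n}^{nt_n}\!\!\int u_r\,d\eta_r^n\,dr=\int(w\circ X_{t_n})\big(\log J_{nt_n}-\log J_{t_n}\big)\,d\bar\mu\le\|\bar\mu\|_{L^\infty}+Lt_n .
\]
So there are $r_n\in[t_n,nt_n]$ with $\int u_{r_n}\,d\eta^n_{r_n}\le C/n$. By \eqref{eq:frozen}, $\mu_{r_n}\wto\mu_\infty$ and $\eta_{r_n}^n\wto w\mu_\infty$. Lemma \ref{lem:expand} gives $\mu_\infty=\nu$.

For the times $r_n$ associated with $w=1$, the inequality in \eqref{eq:entropy} shows that $I(r_n)$ is bounded. Hence $E(r_n)\to0$ by compactness, and we conclude because $E$ is nonincreasing.
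\end{proof}

\section{Quantitative convergence results}

\subsection{A \L{}ojasiewicz inequality with entropy production}

The next inequality requires no lower bound on $\mu$. For $s=1$, a different defective inequality allowing for vacuum is due to Chodron de Courcel and Rosenzweig; see the account in \cite{LR}. We denote by $P_N$ the Fourier projection onto $\{|k|\le N\}$.

\begin{lem}\label{lem:loj}
Let $s>1$ and $\alpha\in(0,1]$. There are $\eps_0\in(0,1]$ and $C_0$, depending only on $d,s,\alpha$, with the following property. If $\mu,\nu\in\PP\cap L^\infty$, $\alpha\le\nu\le\alpha^{-1}$, $N\ge1$, and $N^{d+2s}E\le\eps_0$, then
\[
\|v\|_{L^2}\le C_0\big(\sqrt D+N^{-s}\sqrt I\big)\qquad\text{and}\qquad E\le C_0\big(N^{2s-2}D+N^{-2}I\big).
\]
\end{lem}

\begin{proof}
Let $g:=P_Nv$ and $h:=v-g$, so that $\|h\|_{L^2}\le N^{-s}\sqrt I$ and $\sum_k|\hat g_k|\le CN^{d/2}\|g\|_{L^2}$. For any field $f\in H^s$, Young's inequality on the Fourier side gives
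\[
\|f\cdot g\|_{\dot H^s}\le CN^{d/2}\|g\|_{L^2}\big(\|f\|_{\dot H^s}+N^s\|f\|_{L^2}\big).
\]
By the assumption on $E$, we deduce
\begin{equation}\label{eq:product}
\Big|\int\sigma\,f\cdot g\Big|\le C\sqrt{\eps_0}\,\|g\|_{L^2}\big(N^{-s}\|f\|_{\dot H^s}+\|f\|_{L^2}\big).
\end{equation}
The choice $f=g$ yields $\int|g|^2d\mu\le C\|g\|_{L^2}^2$. Using this, the Cauchy--Schwarz inequality in $L^2(\mu)$, and \eqref{eq:product} with $f=v$, we obtain
\[
\alpha\|g\|_{L^2}^2\le\int\nu|g|^2=\int\mu\,v\cdot g-\int\sigma\,v\cdot g-\int\nu\,h\cdot g\le C\|g\|_{L^2}\Big(\sqrt D+N^{-s}\sqrt I+\sqrt{\eps_0}\,\|g\|_{L^2}\Big).
\]
For small $\eps_0$ the last term is absorbed, and the first inequality follows. The second is a consequence of $E=\|v\|^2_{\dot H^{s-1}}\le(2\pi N)^{2s-2}\|g\|_{L^2}^2+N^{-2}I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
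Set $A:=1+H(\bar\mu)$. The function $\log\nu$ is $C^1$, vanishes somewhere, and has oscillation at most $2B$. Hence Lemma \ref{lem:loj} applies with $\alpha=e^{-2B}$. Also, the relative entropy $H_\nu(t):=\int\mu_t\log(\mu_t/\nu)$ differs from $H(\mu_t)$ by at most $2B$.

\step1 We prove \eqref{eq:entropy-bound}. By \eqref{eq:entropy} and $\int(u\nu+v\cdot\nabla\nu)=0$,
\[
H_\nu'=-\int(u+v\cdot\nabla\log\nu)\,d\mu=-I-\int\sigma\,v\cdot\nabla\log\nu .
\]
The field $v$ has zero mean, and $|l+k|\le|l|(1+|k|)$ for $l\in\Z^d\setminus\{0\}$. So $\|v\cdot\nabla\log\nu\|_{\dot H^{s-1}}\le2\pi B\|v\|_{\dot H^{s-1}}$, and
\[
H_\nu'\le-I+2\pi B\sqrt{IE}.
\]
In case b) the right-hand side is at most $-(1-B)I$, and \eqref{eq:entropy-bound} follows.

In case c), fix $N_0\ge1$ with $2\pi^2B^2C_0N_0^{-2}\le1/4$, and define $\delta^2:=\eps_0N_0^{-d-2s}$. Since $E\le\delta^2$ at all times, Lemma \ref{lem:loj} gives
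\[
H_\nu'\le-\tfrac12I+2\pi^2B^2E\le-\tfrac14I+CD .
\]
We conclude because $\int_0^\infty D\le\delta^2/2$.

In case a), Theorem \ref{thm:global} provides $t_0\le CA$ with $E(t_0)\le\delta^2$. On $[0,t_0]$ we have $H(\mu_t)+\frac12\int_0^tI\le CA$ by \eqref{eq:entropy}, and from time $t_0$ on we apply case c).

\step2 We prove \eqref{eq:rate}. By \eqref{eq:entropy-bound} and monotonicity, $E(t)\le CA/t$. So $E(t_1)\le\eps_0$ for $t_1:=C_1A$ with $C_1$ large, and \eqref{eq:rate} holds for $t\le2t_1$.

Let $t\ge2t_1$ with $E(t)>0$. At each time in $[t/2,t]$ we apply Lemma \ref{lem:loj} with $N:=(\eps_0/E)^{1/(d+2s)}$ and divide by $E$:
\[
1\le CE^{-1-\theta}D+CE^{-1/\beta}I,\qquad\theta:=\frac{2s-2}{d+2s}<\frac1\beta .
\]
Integrating over $[t/2,t]$, and using $E'=-2D$ and $E(t)\le1$, we get
\[
\frac t2\le CE(t)^{-\theta}+CE(t)^{-1/\beta}\int_{t/2}^tI\le CA\,E(t)^{-1/\beta}.\qedhere
\]
\end{proof}

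\subsection{Sharpness of the exponent}

A bounded amount of entropy allows for a very concentrated particle, which takes a long time to dissolve.

\begin{prop}\label{prop:sharp}
Let $s>d/2+1$ and $\nu=1$. There are $c,C>0$ such that, for every large $t$, some smooth $\bar\mu\in\PP$ with $\bar\mu\ge1/2$ and $H(\bar\mu)\le C$ satisfies $E(t)\ge ct^{-\beta}$.
\end{prop}

\begin{proof}
Let $N$ be large, $\ell:=\exp(-N^d)$, and $m:=\frac12(3N)^{-d}$. Take a smooth probability density $\rho\le C\ell^{-d}$ supported in $B_\ell$, and set
\[
\bar\mu:=1+m(\rho-P_N\rho).
\]
Since $m|P_N\rho|\le1/2$, we have $\frac12+m\rho\le\bar\mu\le\frac32+m\rho$. It follows that $H(\bar\mu)\le C+Cm\log(1/\ell)\le C$. Moreover $E(0)\le Cm^2N^{d-2s}\le CN^{-d-2s}$.

We split $v$ at frequency $N$, use $s>d/2+1$, and apply Lemma \ref{lem:loj} with $cN$ in place of $N$:
\[
\|\nabla v\|_{L^\infty}\le CN^{1+\frac d2}\big(\|v\|_{L^2}+N^{-s}\sqrt I\big)\le CN^{1+\frac d2}\big(\sqrt D+N^{-s}\sqrt I\big).
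\]
We have $\int_0^\infty D\le E(0)$, and $\int_0^\infty I\le C$ by \eqref{eq:entropy}. Hence, for $t:=c_1N^{d+2s-2}$ with $c_1$ small,
\[
\int_0^t\|\nabla v_r\|_{L^\infty}\,dr\le CN^{1+\frac d2-s}\sqrt t\le\tfrac12N^d .
\]
So $X_t(B_\ell)$ lies in a ball of radius $\sqrt\ell$, to which $\mu_t$ gives mass at least $m$. Let $\chi\ge0$ be a bump function at scale $c/N$, equal to $1$ on this ball, with $\int\chi\le m/2$. Then $m/2\le\int\chi\sigma_t\le CN^{s-d/2}\sqrt{E(t)}$. This gives $E(t)\ge cN^{-d-2s}\ge ct^{-\beta}$.
\end{proof}

\subsection{The one-dimensional case}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
By mollification and Proposition \ref{prop:known}~i), we may assume that the data are smooth. The solution is then smooth and positive. In this proof primes denote derivatives in $x$. Let $\Lambda:=(-\Delta)^{2-s}$, so that $\Lambda\sigma=-u''=-v'''$, and define
\[
Q(t):=\int\frac{(\mu_t')^2}{\mu_t^3}=\int q_t^2\,d\mu_t,\qquad q:=(1/\mu)' .
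\]
Since $Q=4\|(\mu^{-1/2})'\|_{L^2}^2$ and $\mu$ takes the value $1$ somewhere,
\begin{equation}\label{eq:holder}
|\mu^{-1/2}(x)-\mu^{-1/2}(y)|\le\sqrt{Q\,|x-y|}\qquad\text{and}\qquad\mu^{-1}\le2(1+Q).
\end{equation}
The equation gives $(\partial_t+v\partial_x)\mu^{-1}=u/\mu$. Differentiating in $x$, the two terms $uq$ cancel, and $(\partial_t+v\partial_x)q=u'/\mu$. Hence
\begin{equation}\label{eq:Q}
\frac{dQ}{dt}=2\int qu'=2\int\frac{\Lambda\sigma}\mu .
\end{equation}

\step1 We claim that $E(t)\le C(1+t)^{-\beta}$ and $\int_0^\infty I\le C$, where $\beta=\frac{2s+1}{2s-1}$. For $s\le3/2$ this is Theorem \ref{thm:rate}.

For $s=2$, \eqref{eq:Q} reads $dQ/dt=2-2\int\nu/\mu$, so that $\alpha\int_0^t\!\int\mu^{-1}\le t+Q(0)/2$. Moreover, $E=-\int vv''\le2\|v\|_{L^1}$, because $\|v''\|_{L^\infty}\le\|\sigma\|_{L^1}\le2$. Therefore
\[
tE(t)\le2\int_0^t\|v\|_{L^1}\le2\Big(\int_0^tD\Big)^{1/2}\Big(\int_0^t\!\!\int\mu^{-1}\Big)^{1/2}\le C\sqrt{1+t}.
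\]
So case c) of Theorem \ref{thm:rate} applies from some time $t_0\le C$ on. Together with \eqref{eq:entropy} on $[0,t_0]$, this proves the claim.

\step2 We show that $Q$ is bounded. For $s<2$, symmetrizing \eqref{eq:frac} gives $\int\mu^{-1}\Lambda\mu\le0$, so $dQ/dt\le C(1+Q)$ by \eqref{eq:holder}. For $s=2$ we have $dQ/dt\le2$. It therefore suffices to consider $t\ge t_1$, where $t_1\in[1,C]$ is such that $E(t_1)\le\min\{\eps_0,\eps_1\}$, and $\eps_1$ is given by Lemma \ref{lem:garding}. By that lemma and \eqref{eq:Q},
\[
\frac{dQ}{dt}\le CE+2\int\frac{\Lambda\sigma}\nu=CE+2\int v\,(1/\nu)'''\le C\big(E+\|v\|_{L^2}\big).
\]
Lemma \ref{lem:loj}, with $N=(\eps_0/E)^{1/(1+2s)}$, gives
\[
\|v\|_{L^2}\le C\big(\sqrt D+I+E^{\frac{2s}{2s+1}}\big).
\]
By Step 1, the functions $E$, $I$ and $E^{2s/(2s+1)}$ are integrable in time. So is $\sqrt D$, since $\int_t^{2t}\sqrt D\le\sqrt{tE(t)}\le Ct^{(1-\beta)/2}$. Hence $\sup_tQ\le C$.

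\step3 By \eqref{eq:holder} we have $\mu_t\ge c$. If $\max\mu_t\ge8\max\nu$, then \eqref{eq:holder} gives $\mu_t\ge2\max\nu$ on an interval of length $c$, which forces $E(t)\ge c$ and so $t\le C$. In view of Lemma \ref{lem:global}, $\mu_t\le C$ at all times. The bound on $Q$ then gives $\|\mu_t\|_{H^1}\le C$.

We finish with the interpolation argument of \cite{CCCF}. If $\sigma_t$ is bounded in $\dot H^\kappa$ for some $\kappa\ge1$, then
\begin{equation}\label{eq:interp}
\frac{dE}{dt}\le-c\|\sigma\|_{\dot H^{1-2s}}^2\le-cE^{1+\frac{s-1}{\kappa+s}},\qquad\text{and so}\qquad E(t)\le C(1+t)^{-\frac{\kappa+s}{s-1}} .
\end{equation}
Taking $\kappa=1$ and interpolating between $\dot H^{-s}$ and $\dot H^1$, we find
\[
\|v_t'\|_{L^\infty}\le C\|\sigma_t\|_{\dot H^{11/4-2s}}\le C(1+t)^{-\frac{2s-7/4}{2s-2}},
\]
which is integrable. By \eqref{eq:high} and Gr\"onwall's inequality, $\sigma_t$ is bounded in $\dot H^\gamma$. Now \eqref{eq:interp} with $\kappa=\gamma$ concludes the proof.
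\end{proof}

\section{Counterexamples to global convergence}

In Section \ref{sec:traps} we reduce Theorem \ref{thm:counter} to a static construction. We carry it out on $\T^2$ in Section \ref{sec:T2} and on $\T^5$ in Section \ref{sec:T5}.

\subsection{Traps}\label{sec:traps}

\begin{defn}
A measure $\mu_*\in\PP$ of finite energy is a \emph{trap} for $\nu$ if $\phi_*:=K_s*(\mu_*-\nu)$ is $C^1$ and there are smooth open sets $U_1,\dots,U_n$, with disjoint closures, such that
\[
\mu_*\Big(\bigcup_iU_i\Big)=1,\qquad\phi_*=\min_{\overline U_i}\phi_*\quad\text{$\mu_*$-a.e.\ in }U_i,\qquad\partial_{\mathbf n}\phi_*>0\quad\text{on }\partial U_i,
\]
where $\mathbf n$ is the outer normal.
\end{defn}

\begin{lem}\label{lem:trap}
Let $\mu_*$ be a trap for $\nu\in\PP\cap L^\infty$. Then $\mu_*$ is a local minimizer. If $s>\frac{d+1}2$ and $\eps>0$, then every $\bar\mu\in\PP\cap L^\infty$ in a suitable weak-$*$ neighborhood of $\mu_*$ satisfies $\sup_{t\ge0}\|\mu_t-\mu_*\|_{\dot H^{-s}}\le\eps$.
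\end{lem}

\begin{proof}
Let $c_i:=\min_{\overline U_i}\phi_*-\min_{\T^d}\phi_*\ge0$. For every $\mu\in\PP$ of finite energy, expanding the square gives
\begin{equation}\label{eq:expand}
\begin{aligned}
\tfrac12\|\mu-\mu_*\|_{\dot H^{-s}}^2&=\mathscr E_s^\nu(\mu)-\mathscr E_s^\nu(\mu_*)-\int\phi_*\,d(\mu-\mu_*)\\
&\le\mathscr E_s^\nu(\mu)-\mathscr E_s^\nu(\mu_*)+\sum_ic_i\big(\mu_*(U_i)-\mu(U_i)\big).
\end{aligned}
\end{equation}
The support of $\mu_*$ does not meet $\partial U_i$. So the last sum vanishes when $W_\infty(\mu,\mu_*)$ is small, and $\mu_*$ is a local minimizer.

Let $s>\frac{d+1}2$, so that $\sum_{k\ne0}|k|^{1-2s}<\infty$. On $\PP$, convergence in $\dot H^{-s}$ is then equivalent to weak-$*$ convergence, and it implies uniform convergence of the velocity fields. Decreasing $\eps$, we may assume that the velocity points strictly inwards on each $\partial U_i$ whenever $\|\mu-\mu_*\|_{\dot H^{-s}}\le\eps$. As long as $\mu_t$ satisfies this bound, no trajectory leaves $U_i$, so $\mu_t(U_i)\ge\bar\mu(U_i)$. Since the energy is nonincreasing, \eqref{eq:expand} yields
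\[
\tfrac12\|\mu_t-\mu_*\|_{\dot H^{-s}}^2\le\mathscr E_s^\nu(\bar\mu)-\mathscr E_s^\nu(\mu_*)+\sum_ic_i\big(\mu_*(U_i)-\bar\mu(U_i)\big).
\]
The right-hand side is less than $\eps^2/8$ if $\bar\mu$ is weakly-$*$ close enough to $\mu_*$. By continuity in time, $\|\mu_t-\mu_*\|_{\dot H^{-s}}$ never reaches $\eps$.
\end{proof}

\subsection{A trap in dimension two}\label{sec:T2}

\begin{prop}\label{prop:T2}
Let $d=2$. For every sufficiently large $s$, some smooth positive $\nu\in\PP$ has a finitely supported trap.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the finite group generated by $x_1\mapsto-x_1$, $x_2\mapsto-x_2$, and $x_2\mapsto x_2+\frac14$. Invariant distributions expand in the functions $\cos(2\pi jx_1)\cos(8\pi lx_2)$. Let $V$ be the span of those with $j^2+16l^2\le20$, and let $P$ be the orthogonal projection onto $V$. All the other modes have $j^2+16l^2\ge25$. In the variables $Z:=5\cos(2\pi x_1)$ and $Y:=\cos(8\pi x_2)$, the elements of $V$ are
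\[
g=\frac{1+Y}2\,g_+(Z)+\frac{1-Y}2\,g_-(Z),\qquad\deg g_\pm\le4,\quad\deg(g_+-g_-)\le2 .
\]

\step1 We choose the shape of the potential. Let $\psi\in V$ be given by
\[
\psi_-:=Z^4-32Z^2,\qquad\psi_+:=Z^4-14Z^2+24Z-150 .
\]
Then $\psi_-'=4Z(Z^2-16)$ and $\psi_+'=4(Z+3)(Z-1)(Z-2)$. The difference $\psi_+-\psi_-$ takes the values $42,\,234,\,-60,\,-30$ at $Z=-4,\,4,\,-3,\,2$. Pick points $y_1,\dots,y_4\in\T^2$ at which
\[
(Z,Y)=(-4,-1),\quad(4,-1),\quad(-3,1),\quad(2,1).
\]
At each $y_i$, the gradient of $\psi$ vanishes and its Hessian is diagonal and positive definite. For $z\in\R^4$, let $\mu^z$ be the average over $\mathcal G$ of $\frac14\sum_i\delta_{y_i+z_ie_1}$.

\step2 We claim that some smooth positive invariant density $\nu_0$ satisfies $P\nu_0=P\mu^0$. The projections of such densities form an open convex cone in $V$. If $P\mu^0$ were outside it, a separating hyperplane would give $g\in V\setminus\{0\}$ with $g\ge0$ and $\int g\,d\mu^0\le0$. Then $g$ vanishes at each $y_i$. Since $g_\pm\ge0$ on $[-5,5]$, this forces
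\[
g_-=\kappa_-(Z^2-16)^2,\qquad g_+=\kappa_+(Z^2+Z-6)^2 .
\]
Comparing the coefficients of $Z^3$ and of $Z^4$, we get $\kappa_+=\kappa_-=0$, a contradiction.

\step3 Let $\lambda:=80\pi^2$, and define, for $z\in[-r,r]^4$,
\[
\nu^z:=\nu_0+P(\mu^z-\mu^0)-\eps\lambda^{-s}(-\Delta)^s\psi .
\]
The function $\lambda^{-s}(-\Delta)^s\psi$ is bounded uniformly in $s$. We fix $r,\eps>0$, independent of $s$, so small that each $\nu^z$ is a smooth positive probability density. We also require that $\nabla^2\psi>0$ on the discs $\overline B_r(y_i)$, and that the images of these discs under $\mathcal G$ are pairwise equal or disjoint.

The potential $\phi^z:=K_s*(\mu^z-\nu^z)$ equals $\eps\lambda^{-s}\psi+K_s*(1-P)(\mu^z-\nu_0)$. Hence
\[
\big\|\eps^{-1}\lambda^s\phi^z-\psi\big\|_{C^2}\le C\eps^{-1}\sum_{|k|\ge5}|k|^2\Big(\frac{20}{|k|^2}\Big)^s\longrightarrow0\qquad\text{as }s\to\infty,
\]
uniformly in $z$. So, for large $s$, $\phi^z$ is strictly convex on each $\overline B_r(y_i)$, and $\partial_{\mathbf n}\phi^z>0$ on the boundary. Its unique minimum point in this disc depends continuously on $z$. That point has the form $y_i+F_i(z)e_1$, because the reflection across the horizontal line through $y_i$ belongs to $\mathcal G$. By Brouwer's theorem, $F:[-r,r]^4\to[-r,r]^4$ has a fixed point $z$. Then $\mu^z$ is a trap for $\nu^z$, with the images of the discs as the sets $U_i$.
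\end{proof}

\subsection{An explicit trap in dimension five}\label{sec:T5}

The next configuration was suggested by the twisted states of the Kuramoto model on a ring, which are stable from five oscillators on \cite{WSG}.

\begin{prop}\label{prop:T5}
Let $d=5$ and $s\ge8$. Some smooth positive $\nu\in\PP$ has a trap supported on finitely many circles.
\end{prop}

\begin{proof}
Let $\mathbf 1:=(1,\dots,1)$, and consider the rank-four lattice
\[
\mathcal L:=\{k\in\Z^5:\ k\cdot\mathbf 1=0,\ \ k_1\equiv\dots\equiv k_5\ (\mathrm{mod}\ 5)\},\qquad\theta_k:=\frac{2\pi k_1}5 .
\]
Its annihilator $S:=\{x\in\T^5:k\cdot x\in\Z\ \ \forall k\in\mathcal L\}$ is a finite union of circles parallel to $\mathbf 1$. The Haar probability measure $\mathfrak m$ of $S$ has Fourier coefficients $1$ on $\mathcal L$ and $0$ elsewhere. Let $\mu_*$ be the average of the two translates of $\mathfrak m$ by $\pm e_1/5$, and let $\nu:=p_\tau*\mathfrak m$. Then
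\[
\phi_*(x)=\sum_{k\in\mathcal L\setminus\{0\}}(2\pi|k|)^{-2s}\big(\cos\theta_k-e^{-4\pi^2\tau|k|^2}\big)\cos(2\pi k\cdot x).
\]
This function is $C^2$ and constant in the direction $\mathbf 1$.

On the support $S\pm e_1/5$ of $\mu_*$ we have $2\pi k\cdot x\equiv\pm\theta_k$ modulo $2\pi$. Permutations of the coordinates preserve $\mathcal L$, $|k|$, and $\theta_k$ modulo $2\pi$. So, on this support, $\nabla\phi_*$ is a permutation-invariant vector orthogonal to $\mathbf 1$, and hence zero. Likewise $\nabla^2\phi_*$ is a multiple of the projection onto $\mathbf 1^\perp$, with trace
\[
\Theta(\tau)=\sum_{k\in\mathcal L\setminus\{0\}}(2\pi|k|)^{2-2s}\cos\theta_k\,\big(e^{-4\pi^2\tau|k|^2}-\cos\theta_k\big).
\]
If $\Theta(\tau)>0$, then thin tubes around the circles show that $\mu_*$ is a trap. By continuity in $\tau$, it suffices to prove that $\Theta(0)>0$.

The factor $\cos\theta_k(1-\cos\theta_k)$ vanishes if $k_1\equiv0$. It exceeds $0.21$ if $k_1\equiv\pm1$, and it exceeds $-1.5$ if $k_1\equiv\pm2$. The class $k_1\equiv\pm1$ contains the ten vectors $\pm(5e_i-\mathbf 1)$, for which $|k|^2=20$.

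The class $k_1\equiv\pm2$ consists of the vectors $\pm(5n-2\cdot\mathbf 1)$ with $n\in\Z^5$ and $n\cdot\mathbf 1=2$. For these, $|n|^2=2j$ with $j\ge1$ an integer, and $|k|^2=50j-20$. There are ten such $n$ for $j=1$. For $j\ge2$ there are at most $2(2\sqrt{2j}+1)^3\le89j^{3/2}$, since three coordinates determine the other two up to order, and we have $|k|^2\ge40j$. As $s-1\ge7$,
\[
\sum_{k\in\mathcal L,\ k_1\equiv\pm2}\Big(\frac{30}{|k|^2}\Big)^{s-1}\le2\Big(10+89\Big(\frac34\Big)^7\sum_{j\ge2}j^{-5}\Big)\le2\,(10+89\cdot0.134\cdot0.04)\le21 .
\]
Therefore $(120\pi^2)^{s-1}\Theta(0)\ge10\cdot0.21\cdot(3/2)^7-21\cdot1.5>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\mu_*$ and $\nu$ be given by Proposition \ref{prop:T2} or \ref{prop:T5} on $\T^{d_0}$, where $d_0\in\{2,5\}$. We have $\mu_*\ne\nu$, because $\mu_*$ is singular. Lemma \ref{lem:trap}, with $\eps:=\frac12\|\mu_*-\nu\|_{\dot H^{-s}}$, gives \eqref{eq:nonconv} for $\bar\mu:=p_\tau*\mu_*$ and small $\tau$.

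For $d>d_0$ we take products with the Lebesgue measure on $\T^{d-d_0}$. This preserves solutions, $\dot H^{-s}$ norms, and traps. The remaining assertions follow from Lemma \ref{lem:trap} on $\T^d$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Measures of finite Riesz energy}

The following facts are classical \cite{AH,La}, and iii) is a form of the domination principle. We include short proofs in the periodic setting. The bound on the maximal function follows \cite{Ki}.

\begin{lem}\label{lem:pot}
Let $0<a\le1$ and $\mu,\nu\in\PP\cap H^{-a}$.
\begin{itemize}
\item[i)] If $g\in H^a$, then $\mu$-a.e.\ point is a Lebesgue point of $g$. Moreover, $\int|g^*|\,d\mu\le C_\mu\|g\|_{H^a}$ and $\int g^*d\mu=\langle\mu,g\rangle$.
\item[ii)] Let $a\le1/2$. If a Borel set $Z$ can be covered by $Cr^{1-d}$ sets of diameter at most $r$ for every $r\in(0,1)$, then $\mu(Z)=0$.
\item[iii)] If $u:=K_a*(\mu-\nu)$ satisfies $u^*\le0$ $\mu$-a.e., then $\mu=\nu$.
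\end{itemize}
\end{lem}

\begin{proof}
i) The maximal operator $\mathcal Mg(x):=\sup_{r<1/2}\fint_{B_r(x)}|g|$ is sublinear, commutes with translations, and is bounded on $L^2$. Hence $\|\mathcal Mg(\cdot+h)-\mathcal Mg\|_{L^2}\le C\|g(\cdot+h)-g\|_{L^2}$, and $\mathcal M$ is bounded on $H^a$. Since $\mathcal Mg$ is lower semicontinuous, Fatou's lemma gives
\[
\int\mathcal Mg\,d\mu\le\liminf_{\tau\to0}\int p_\tau*\mathcal Mg\,d\mu\le C_\mu\|g\|_{H^a}.
\]
Take smooth $g_n$ with $\|g-g_n\|_{H^a}\le2^{-n}$. Then $\mathcal M(g-g_n)\to0$ in $L^1(\mu)$ and $\mu$-a.e. At a point $x$ of convergence, $g_n(x)$ is a Cauchy sequence, because $|g_n-g_l|\le\mathcal M(g_n-g_l)$ everywhere. Its limit $g^*(x)$ satisfies $|g^*(x)-g_n(x)|\le\mathcal M(g-g_n)(x)$, and so
\[
\limsup_{r\to0}\fint_{B_r(x)}|g-g^*(x)|\le2\mathcal M(g-g_n)(x)\to0 .
\]
The remaining claims follow from $|g^*|\le\mathcal Mg$ and from the convergence $g_n\to g^*$ in $L^1(\mu)$.

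\smallskip
ii) For $\tau<1$, partition $Z$ into at most $C\tau^{(1-d)/2}$ Borel sets $Z_i$ of diameter at most $\sqrt\tau$. By the Cauchy--Schwarz inequality,
\[
\iint p_\tau(x-y)\,d\mu\,d\mu\ge c\tau^{-d/2}\sum_i\mu(Z_i)^2\ge c\tau^{-1/2}\mu(Z)^2 .
\]
Since $\int_0^1\tau^{a-3/2}d\tau=\infty$, \eqref{eq:finite-energy} forces $\mu(Z)=0$.

\smallskip
iii) We have $u,u_+\in H^a$ and $\|u_+\|^2_{\dot H^a}\le\langle(-\Delta)^au,u_+\rangle$. This is an identity for $a=1$, and it follows by symmetrizing \eqref{eq:frac} for $a<1$. By i),
\[
\|u_+\|_{\dot H^a}^2\le\langle\mu-\nu,u_+\rangle=\int(u^*)_+\,d\mu-\int(u^*)_+\,d\nu\le0 .
\]
So $u_+$ is constant. As $u$ has zero mean, $u=0$.
\end{proof}

\subsection{A nonlinear G\aa rding inequality on the circle}

\begin{lem}\label{lem:garding}
Let $d=1$, $1<s\le2$, and $\Lambda:=(-\Delta)^{2-s}$. Let $\mu,\nu\in\PP$ be smooth, with $\mu>0$ and $\nu\ge\alpha>0$. There are $\eps_1,C>0$, depending only on $s$, $\alpha$ and $\|\nu\|_{C^2}$, such that
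\[
E\le\eps_1\qquad\implies\qquad\int\Big(\frac1\nu-\frac1\mu\Big)\Lambda\sigma\ge-CE .
\]
\end{lem}

\begin{proof}
For $s=2$ the integrand is $\sigma^2/(\mu\nu)\ge0$. Let $s<2$, let $j_r$ be as in \eqref{eq:frac} with $b=2-s$, and set $L_r:=\int j_r$. For an even kernel $j\ge0$ we write $\Lambda_jf(x):=\int(f(x)-f(y))j(x-y)\,dy$. The second moments of $j_\rho$ are bounded uniformly in $\rho$. Hence
\begin{equation}\label{eq:C2}
\|\Lambda_jf\|_{L^\infty}\le C\|f''\|_{L^\infty}\qquad\text{whenever $0\le j\le j_\rho$ for some $\rho>0$.}
\end{equation}
Also $\|j_r*\sigma\|_{L^\infty}\le C_r\sqrt E$. We will choose $r$ small and prove the inequality for $\Lambda_{j_\rho}$, uniformly in $\rho<r$. The lemma then follows as $\rho\to0$.

Take $\vartheta\in C^\infty(\R)$ that is constant on $(-\infty,\alpha/4]$, equals $-1/z$ for $z\ge\alpha/2$, and satisfies $0\le\vartheta'\le z^{-2}$ for $z>0$. Then
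\[
\frac1\nu-\frac1\mu=\Psi(x,\sigma)-G(\mu),\qquad\Psi(x,z):=\vartheta(\nu(x)+z)-\vartheta(\nu(x)),\qquad G(z):=\vartheta(z)+\frac1z .
\]

\step1 The function $G$ is nonincreasing, nonnegative, and zero for $z\ge\alpha/2$. Write
\[
\sigma=\min\{\mu,\alpha/2\}+(\mu-\alpha/2)_+-\nu .
\]
By symmetrization, the first term gives a nonnegative contribution to $-\int G(\mu)\Lambda_{j_\rho}\sigma$. The second term vanishes where $G(\mu)\ne0$. Using also \eqref{eq:C2} and $j_\rho\ge j_r$, we obtain
\[
-\int G(\mu)\Lambda_{j_\rho}\sigma\ge\int G(\mu)\Big(j_r*\big(\mu-\tfrac\alpha2\big)_+-C\Big)\ge\Big(\frac\alpha2L_r-C_r\sqrt E-C\Big)\int G(\mu).
\]

\step2 Let $\omega(z):=\min\{|z|,z^2\}$. We have $z\Psi(x,z)\ge c\,\omega(z)$ and $\|\Psi(\cdot,z)\|_{C^2}\le C\min\{|z|,1\}$. So $\Phi(x,z):=\int_0^z\Psi(x,z')\,dz'$ is convex in $z$, and $|\partial_x^2\Phi|\le C\omega(z)$. For $j:=j_\rho-j_r$ we use convexity, then exchange $x$ and $y$ in one term, and finally apply \eqref{eq:C2}:
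\begin{align*}
\int\Psi(x,\sigma)\Lambda_j\sigma&\ge\iint\big[\Phi(x,\sigma(x))-\Phi(x,\sigma(y))\big]j(x-y)\,dy\,dx\\
&=\iint\big[\Phi(x,\sigma(x))-\Phi(y,\sigma(x))\big]j(x-y)\,dy\,dx\ge-C\int\omega(\sigma).
\end{align*}
On the other hand, $\Lambda_{j_r}\sigma=L_r\sigma-j_r*\sigma$ and $\Psi^2\le C\omega$. Adding the two contributions, we get
\[
\int\Psi(x,\sigma)\Lambda_{j_\rho}\sigma\ge(cL_r-C)\int\omega(\sigma)-C_r^2E .
\]
Since $L_r\to\infty$, we can fix first $r$ and then $\eps_1$ so that the factors multiplying $\int G(\mu)$ and $\int\omega(\sigma)$ are both nonnegative.
\end{proof}

\end{document}
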